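\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}\newcommand{\cL}{\mathcal L}\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}\newcommand{\cP}{\mathcal P}\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}\newcommand{\cU}{\mathcal U}\newcommand{\cV}{\mathcal V}
\newcommand{\hU}{\widehat{\mathcal U}}
\newcommand{\fa}{\mathfrak a}\newcommand{\fb}{\mathfrak b}\newcommand{\fd}{\mathfrak d}
\newcommand{\ff}{\mathfrak f}\newcommand{\fg}{\mathfrak g}\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}\newcommand{\fm}{\mathfrak m}\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}\newcommand{\fq}{\mathfrak q}\newcommand{\fs}{\mathfrak s}
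\newcommand{\fu}{\mathfrak u}
\DeclareMathOperator{\Cur}{Cur}\DeclareMathOperator{\Vir}{Vir}
\DeclareMathOperator{\Rad}{Rad}\DeclareMathOperator{\Sat}{Sat}
\DeclareMathOperator{\Tor}{Tor}\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ind}{Ind}\DeclareMathOperator{\rank}{rank}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\title{A Levi theorem for finite Lie conformal algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The solvable radical of a finite Lie conformal algebra need not have a complement. We determine what replaces the Levi factor. To each finite semisimple Lie conformal algebra $\cS$ we attach an explicit tower of finite Lie conformal algebras, built from free Lie algebras. It is proved that every finite Lie conformal algebra with semisimple quotient $\cS$ is the sum of its radical and an image of a member of this tower, and that these images are exactly the minimal supplements to the radical. Nothing is assumed about torsion, the radical, or Virasoro summands. The minimal supplements are perfect and have nilpotent radicals, and they are classified by the orbits of the automorphism group of the tower on its ideals. For a current algebra, the ranks in the tower are the dimensions of the homogeneous components of a free Lie algebra. For every $\cS\neq0$, each finite nilpotent Lie conformal algebra is a quotient of the radical of some minimal supplement.
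\end{abstract}

\section{Introduction}

A Lie conformal algebra records the commutators of a family of mutually local fields in one bracket, polynomial in an auxiliary variable \cite{Kac}. Those which are finitely generated over $\C[\partial]$ behave in many ways like finite-dimensional Lie algebras. Such an algebra has a largest solvable ideal, and D'Andrea and Kac \cite{DK} showed that the semisimple quotient is assembled from the Virasoro algebra and current algebras. On the solvable side, Omirov and Tan \cite{OT} recently proved the existence and inner conjugacy of Cartan subalgebras, and studied tori and extensions of nilradicals.

In classical Lie theory, Levi's theorem joins the semisimple and solvable halves. For conformal algebras this link is missing. Bakalov, Kac and Voronov \cite{BKV} computed the cohomology of the simple finite algebras with irreducible coefficients, and the second cohomology is often nonzero. Results that rely on a splitting, such as Kolesnikov's theorem on faithful representations \cite{Kol}, therefore carry it as a hypothesis. The introduction of \cite{OT} points to the extension joining the radical to the semisimple quotient as an unresolved part of the structure problem. The computations of \cite{BKV}, which are the closest earlier work, describe one abelian layer of this extension. They do not tell how layers can be stacked, and so do not identify the algebras that play the role of Levi factors.

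We identify these algebras in full generality. Call $\cP\subseteq\cL$ a \emph{Levi subalgebra} if it is minimal among the subalgebras with $\cL=\cP+\Rad(\cL)$. For a finite-dimensional complex Lie algebra this is the usual notion. For every finite semisimple $\cS$ we construct a tower of surjections
\[
\cdots\longrightarrow\hU_3\longrightarrow\hU_2\longrightarrow\hU_1\longrightarrow\cS
\]
of finite Lie conformal algebras. Our main result, Theorem~\ref{main}, states that \emph{every finite $\cL$ with $\cL/\Rad(\cL)=\cS$ has a Levi subalgebra, and its Levi subalgebras are precisely the images of the homomorphisms $\hU_n\to\cL$ over $\cS$}. The theorem also determines when two such images are isomorphic. Thus all failures of Levi's theorem over $\cS$ come from one object, and every finite Lie conformal algebra is obtained from a solvable one carrying an action of some $\hU_n$ (Corollary~\ref{structure}).

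The tower is explicit. For $\cS=\Cur(\fg)$, one replaces the ideal $t\fg[[t]]$ of $\fg[[t]]$ by the free Lie algebra on $t\fg$, keeps the derivation $d/dt$, truncates, and adjoins the affine central elements. For $\cS=\Vir$, the extended annihilation algebra of the tower is topologically generated by five elements, with the relations
\[
[e,X]=e,\qquad [e,z]=0,\qquad [e,y_1]=2X,\qquad [e,y_2]=3y_1,
\]
and $e+z$ acts as translation. The general case combines these two.

Two further results show that the theorem cannot be brought closer to the classical one. Levi subalgebras of the same algebra may have different ranks, so Malcev's conjugacy theorem has no analogue (Example~\ref{nonconj}). Moreover, for any $\cS\ne0$, every finite nilpotent Lie conformal algebra is a quotient of the radical of some $\hU_n$ (Theorem~\ref{universal}).

The model for the main theorem is the universal Frattini cover of a finite group; see \cite{CKK} and \cite[Chapter~22]{FJ}. The formal passage from a lifting property to a classification is taken from that theory. The use of annihilation algebras and induced modules follows \cite{BDK,CK,DK}. What is new is the construction of the cover for conformal algebras and the proof of its lifting property.

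Section~2 collects the known facts that we use. Section~3 constructs the tower, and Section~4 computes the necessary cohomology. Section~5 lifts homomorphisms through solvable kernels. Section~6 proves the main theorem, and Section~7 studies the size of Levi subalgebras.

The ground field is $\C$, and \emph{LCA} stands for Lie conformal algebra. The words finite, free, torsion and rank, applied to an LCA, refer to its $\C[\partial]$-module structure.

\section{Preliminaries}

We use the definitions and notation of \cite[Section~2]{OT}. For submodules $\cB,\cM$ of an LCA $\cL$, the coefficients of their $\lambda$-brackets generate the submodule $[\cB\cdot\cM]$. We write $\cL^2=[\cL\cdot\cL]$ and call $\cL$ \emph{perfect} if $\cL^2=\cL$. The saturation $\Sat(\cB)$ is the preimage of $\Tor(\cL/\cB)$. Torsion is central \cite{DK}, and by \cite[Lemma~6.4]{OT}
\begin{equation}\label{sat}
[\Sat(\cB)\cdot\Sat(\cM)]=[\cB\cdot\cM].
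\end{equation}
Hence saturations of subalgebras and ideals are subalgebras and ideals. Also, a subalgebra $\cB$ of full rank in $\cL$ satisfies $\cB^2=\cL^2$.

By \cite[Theorem~7.1]{DK}, a finite semisimple LCA is a direct sum
\[
\cS=\cS_0\oplus\cS_1\oplus\dots\oplus\cS_r,\qquad
\cS_0=\Cur(\fg_0),\qquad \cS_i=\Vir\ltimes\Cur(\fg_i)\quad(i\ge1),
\]
where each $\fg_i$ is a finite-dimensional semisimple Lie algebra, possibly zero. We call $\cS_0$ the \emph{current block} and the other summands \emph{Virasoro blocks}. Put $\fg=\bigoplus_i\fg_i$, and let $(\cdot|\cdot)_1,\dots,(\cdot|\cdot)_k$ be the Killing forms of its simple ideals. The \emph{affine extension} $\widehat\cS=\cS\oplus\C c_1\oplus\dots\oplus\C c_k$ has $\partial c_j=0$ and
\begin{equation}\label{affine}
[a_\lambda b]=[a,b]+\lambda\sum_j(a|b)_jc_j,\qquad a,b\in\fg .
\end{equation}
The brackets involving Virasoro generators are unchanged.

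\begin{definition}
A \emph{cover} of $\cS$ is a finite LCA with a surjection onto $\cS$ whose kernel is solvable. It is \emph{minimal} if no proper subalgebra maps onto $\cS$. A homomorphism of covers is \emph{over $\cS$} if it commutes with the surjections.
\end{definition}

The kernel of a cover is its radical. A subalgebra of a cover is a Levi subalgebra exactly when it is a minimal cover.

A \emph{$\delta$-algebra} is a linearly compact Lie algebra $\fa$ with a continuous derivation $\delta$. Homomorphisms of $\delta$-algebras are continuous and commute with $\delta$. Duals and cochains are always continuous, so $\fa^*$ is a $\C[\delta]$-module. We write $\fa^n$ for the closure of the $n$th term of the lower central series, and $H^q(\fa)$ for $H^q(\fa,\C)$. Recall that a linearly compact space is a product of copies of $\C$, that continuous linear maps between such spaces have closed image, and that closed subspaces have closed complements.

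The \emph{annihilation algebra} of a finite free LCA $\cL$ is the $\delta$-algebra
\[
\cA(\cL)=\C[[t]]\otimes_{\C[\partial]}\cL,\qquad
[f\otimes a,g\otimes b]=\sum_{j\geq0}\frac{f^{(j)}g}{j!}\otimes a_{(j)}b,\qquad \delta=\frac d{dt}.
\]
Here $\partial$ acts on $\C[[t]]$ as $-d/dt$, and $[a_\lambda b]=\sum_j\lambda^ja_{(j)}b/j!$. For example,
\[
\cA(\Cur(\fg))=\fg[[t]],\qquad \cA(\Vir\ltimes\Cur(\fg))=\C[[t]]\partial_t\ltimes\fg[[t]].
\]
The next lemma is a form of the reconstruction procedure of \cite{BDK}.

\begin{lemma}\label{equiv}
The functor $\cA$ is an equivalence between finite free LCAs and $\delta$-algebras whose dual is a finite free $\C[\delta]$-module. It preserves short exact sequences. The map $\cA(f)$ is surjective if and only if $f$ has torsion cokernel.
\end{lemma}
\begin{proof}
The dual of $\C[[t]]$ is free over $\C[\delta]$, with evaluation at $0$ as a basis. So a continuous $\delta$-equivariant multilinear map $\C[[t]]^m\to\C[[t]]$ is determined by its value at $0$, and is a polydifferential operator with constant coefficients. The cases $m=1,2,3$ match module maps, $\lambda$-brackets and the Jacobi identity on the two sides. The last two assertions follow from $\cA(\cL)^*\cong\operatorname{Hom}_{\C[\partial]}(\cL,\C[\partial])$.
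\end{proof}

Finally, let $\cL$ be finite and free, and let $T$ be a finite $\C[\partial]$-module with trivial action. We need three results of \cite[Theorems~3.1 and 6.1, Proposition~2.1]{BKV}. Central extensions of $\cL$ by $T$ are classified by the second cohomology $H^2(\cL,T)$ of $\widetilde C/\partial\widetilde C$, where $\widetilde C$ is the basic complex. One has $\widetilde C=C^\bullet(\cA(\cL))\otimes T$, with $\partial$ acting as the sum of the transpose of $\delta$ and of $\partial_T$. This operator is injective in positive degrees. The long exact sequence therefore gives a natural exact sequence
\begin{equation}\label{bkv}
H^2(\cA(\cL))\otimes T\longrightarrow H^2(\cL,T)\longrightarrow\bigl(H^3(\cA(\cL))\otimes T\bigr)^{\partial},
\end{equation}
where the superscript denotes the kernel of $\partial$.

\section{Construction of the universal tower}

In this section we define a $\delta$-algebra $\fu$ with a surjection $\pi:\fu\to\cA(\cS)$, and show that its truncations are annihilation algebras. Suppose first that $\cS$ is a single block. Let $\theta(\fg)$ be a copy of the adjoint module. For a $\fg$-module $W$ specified below, $\ff$ denotes the free Lie algebra on $W$, completed with respect to word length.

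\subsection{The current block}

Let $W=\theta(\fg)$, of weight $1$, and give $\fg$ weight $0$. Define
\[
\fu=\fg\ltimes\ff,\qquad \delta(a)=0,\quad\delta(\theta(a))=a,\qquad \pi(a)=a,\quad\pi(\theta(a))=at\qquad(a\in\fg).
\]
Put $\fd=\C\delta\ltimes\fu$, $\fp=\fu$, $\fn=\ff$ and $E=\delta$. Let $h$ be the derivation multiplying each homogeneous element by its weight. To treat both kinds of block together, we set $x=z=0$ here.

\subsection{A Virasoro block}

Let $W=\C x\oplus W'$, where $W'=\C z\oplus\C y_1\oplus\C y_2\oplus\theta(\fg)$. The elements $x,z,y_1,y_2$ are $\fg$-invariant of weights $0,0,1,2$, and $\theta(\fg)$ has weight $1$. Form $\bar\fp=(\C h\oplus\fg)\ltimes\ff$, where $h$ acts by the weight, and put $X=h+x$. We adjoin an element $e$ of weight $-1$ by the rules
\begin{equation}\label{relations}
\begin{gathered}
{[e,h]=e},\qquad [e,\fg]=[e,x]=[e,z]=0,\\
[e,y_1]=2X,\qquad [e,y_2]=3y_1,\qquad [e,\theta(a)]=a .
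\end{gathered}
\end{equation}
These rules define a Lie algebra structure on $\bar\fd=\C e\oplus\bar\fp$. Indeed, let $\chi$ be the character of $\bar\fp$ with $\chi(h)=1$ and $\chi(\fg\ltimes\ff)=0$. A formula $[e,v]=\chi(v)e+D(v)$ satisfies the Jacobi identity exactly when $D$ is a $1$-cocycle with values in the adjoint module twisted by $\chi$. As $\ff$ is free, any $\fg$-equivariant map $W\to\bar\fp$ of weight $-1$ extends uniquely to such a cocycle vanishing on $\C h\oplus\fg$. The extension lowers word length by at most one, so it is continuous.

The subspace
\[
\fu=\C e\oplus\fg\oplus\C X\oplus\C y_1\oplus\C y_2\oplus\theta(\fg)\oplus\ff^2
\]
contains $[\bar\fd,\bar\fd]$. We make it a $\delta$-algebra by $\delta=\ad(e+z)$. The assignment
\[
e\mapsto\partial_t,\quad h\mapsto t\partial_t,\quad y_j\mapsto t^{j+1}\partial_t,\quad a\mapsto a,\quad\theta(a)\mapsto at,\quad x,z\mapsto0
\]
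respects \eqref{relations} and restricts to a surjection of $\delta$-algebras $\pi:\fu\to\cA(\cS)$. Let $\fn$ be the closed ideal of $\ff$ generated by $W'$; it has codimension one. Put
\[
E=\ad e,\qquad \fp=(\fg\oplus\C X)\ltimes\fn,\qquad \fd=\C z\oplus\fu .
\]
Identifying $\delta$ with $e+z$, we again have $\fd=\C\delta\ltimes\fu$.

\subsection{Truncations}

For both kinds of block, $\fu=\prod_{n\ge-1}\fu_n$ is the product of its weight spaces, and
\begin{equation}\label{common}
\fd=\C\delta\oplus\fp,\qquad\delta=E+\ad z,\qquad \fk:=\ker\pi\subseteq\ff^2\subseteq\fn\cap\fu .
\end{equation}
To see that $\fk\subseteq\ff^2$, note that $\pi(\ff^2)\subseteq t^4\C[[t]]\partial_t+t^2\fg[[t]]$, while the remaining summands of $\fu$ map injectively modulo this subspace.

\begin{lemma}\label{onto}
The maps $E:\fk_{n+1}\to\fk_n$ and $E:\fu_{n+1}\to\fu_n$ are surjective for all $n$. The $\C[\delta]$-modules $\fk^*$ and $\fu^*$ are torsion-free, and $\fu^2=\fu$.
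\end{lemma}
\begin{proof}
In the current block $\fk_0=0$. In a Virasoro block, $\fk_0$ is the closed ideal generated by $[z,x]$ in the completed free Lie algebra on $x,z$. The subspace $E\fk_1$ is closed, is stable under $\ad x$ and $\ad z$, and contains $E[z,y_1]=2[z,x]$. So $E\fk_1=\fk_0$.

For $n\ge1$ we use a derivation $Y$ of weight $1$ that preserves $\fk$ and satisfies $[E,Y]=2(h+\ad x)$. In a Virasoro block take $Y=\ad y_1$. In the current block, $\delta[\theta(a),\theta(b)]=2\theta([a,b])$, so there is an equivariant map $c:\fg\to\fu_2$ with $\delta c=2\theta$. Put $Y(\fg)=0$ and $Y\theta=c$. Then $[E,Y]=2h$ and $\pi Y=t^2\frac d{dt}\pi$, as one sees on generators.

Since $\ad x$ commutes with $E$, on elements of weight $n$ we have
\[
E^{j+1}Y=YE^{j+1}+A_jE^j,\qquad A_j=(j+1)(2n-j+2\ad x).
\]
For $0\le j\le n$ the operator $A_j$ is invertible on $\fk_n$, because $\ad x$ is topologically nilpotent. If $v\in\fk_n$ and $E^{j+1}v=0$, it follows that $E^j(v-EYA_j^{-1}v)=0$. Every $v\in\fk_n$ satisfies $E^{n+1}v=0$, so induction on $j$ gives $v\in E\fk_{n+1}$. The statement for $\fu$ follows, since $d/dt$ is surjective on $\cA(\cS)$.

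Thus $E$ acts injectively on $\fu^*=\bigoplus_n\fu_n^*$ and raises the index $n$ by one, while $z$ preserves it. Comparing top components shows that no nonzero polynomial in $\delta$ has a kernel. The same applies to $\fk^*$.

In the current block, $\fu^2=\fu$ because $[\fg,\fg]=\fg$ and $[\fg,\theta(\fg)]=\theta(\fg)$. In a Virasoro block, $\ad X$ is invertible on $\fu_n$ for $n\neq0$, and $\fu_0=[e,\fu_1]$.
\end{proof}

For $n\ge1$ define
\[
I_n=\{u\in\fu\mid \delta^ju\in\ff^{n+1}\text{ for all }j\ge0\}.
\]
This is a closed $\delta$-stable subspace. For $v\in\fu$ and $u\in I_n$, the Leibniz rule and \eqref{common} give
\[
\delta^j[v,u]\in[\fd,I_n]\subseteq I_n+[\fp,\ff^{n+1}]\subseteq\ff^{n+1}.
\]
So $I_n$ is an ideal. Its image under $\pi$ is stable under $d/dt$ and consists of series vanishing at $0$. Hence $I_n\subseteq\fk$, and $I_1=\fk$ by \eqref{common}. Likewise $\fk^n$ is $\delta$-stable and lies in $\ff^{2n}$, so $\fk^n\subseteq I_n$.

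The module $(\fu/I_n)^*$ is generated over $\C[\delta]$ by the finite-dimensional space $(\fu/\ff^{n+1})^*$. It is therefore finite and free, by Lemma~\ref{onto}. Lemma~\ref{equiv} now provides finite free LCAs $\cV_n$ with
\[
\cA(\cV_n)=\fu/I_n,\qquad \cV_1=\cS,
\]
together with transition maps $\cV_m\to\cV_n$ for $m\geq n$. The modules $(\fu/I_n)^*$ exhaust $\fu^*$. Consequently,
\begin{equation}\label{factor}
\text{every homomorphism }\fu\to\cA(\cL),\ \cL\text{ finite and free, comes from some }\cV_m\to\cL .
\end{equation}

For arbitrary $\cS$, let $\fu,\fk,I_n,\cV_n$ be the direct sums of the corresponding objects for the blocks, and put $\fd=\C\delta\ltimes\fu$. The objects attached to the $i$th block are written $\fu^{(i)},\fp^{(i)}$, and so on.

\begin{definition}
The \emph{universal tower} of $\cS$ consists of the LCAs
\[
\hU_n=\cU_n\times_{\cS}\widehat\cS,\qquad\text{where }\ \cU_n=\cV_n^2 .
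\]
\end{definition}

Thus $\hU_n$ is the central extension of the free LCA $\cU_n$ by $c_1,\dots,c_k$, with the cocycle pulled back from \eqref{affine}.

\begin{lemma}\label{tower}
Each $\cU_n$ is perfect and has full rank in $\cV_n$. The transition maps $\cU_m\to\cU_n$ and $\hU_m\to\hU_n$ are surjective. The algebras $\cU_n$ and $\hU_n$ are covers of $\cS$ with nilpotent radicals.
\end{lemma}
\begin{proof}
As $\fu^2=\fu$, the algebra $\cV_n$ has no nonzero free abelian quotient. So $\cU_n$ has full rank, and $\cU_n^2=\cV_n^2=\cU_n$ by \eqref{sat}. The image of $\cV_m$ in $\cV_n$ has full rank by Lemma~\ref{equiv}, so \eqref{sat} also shows that $\cU_m$ maps onto $\cU_n$. The kernel of $\cV_n\to\cS$ has the nilpotent annihilation algebra $\fk/I_n$, and is therefore nilpotent. The assertions for $\hU_n$ follow.
\end{proof}

\section{Cohomology and central extensions}

We now show that the freeness of $\ff$ removes all obstructions in degree two, apart from the affine cocycles.

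\begin{lemma}\label{stab}
Let $\cS$ be a block and $V$ an irreducible finite-dimensional continuous $\fp$-module.
\begin{enumerate}
\item[(i)] The ideal $\fn\cap\fu$ acts by zero on $V$, and $V$ is irreducible over $\fg$.
\item[(ii)] $H^2(\fp,V)=0$.
\item[(iii)] Restriction $H^3(\fp)\to H^3(\fg)$ is bijective.
\item[(iv)] For a Virasoro block, $\dim H^1(\fp,(\fd/\fp)^*)\le1$.
\end{enumerate}
\end{lemma}
\begin{proof}
In an irreducible finite-dimensional representation, the solvable radical acts by scalars, so its bracket with the whole algebra acts by zero. The closure of $[\fp,\fn]$ contains $\fn\cap\fu$: in a Virasoro block, $\ad X$ is invertible in positive weights and equals $\ad x$ in weight zero. This proves (i), and shows that $X$ and $z$ act by scalars.

Put $\fl=\fp/\fn$, which is $\fg$ or $\fg\oplus\C X$. We use the Hochschild--Serre spectral sequence $H^i(\fl,H^j(\fn,V))\Rightarrow H^{i+j}(\fp,V)$ \cite{HS}. If $z$ acts on $V$ by a nonzero scalar, it acts invertibly on $C^\bullet(\fn,V)$ and by zero on the cohomology, so all groups vanish. We may therefore assume that $\fn V=0$.

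The algebra $\fn$ is the completion of a positively graded free Lie algebra with finite-dimensional components. For a Virasoro block this is Lazard's elimination theorem \cite{Re}, the free generators being $(\ad x)^jW'$, $j\ge0$. Hence $H^j(\fn)=0$ for $j\ge2$. In a Virasoro block, moreover,
\begin{equation}\label{lazard}
\fn/\fn^2=\C[[x]]\otimes W',\qquad X\text{ acts as }h+x .
\end{equation}
Every operator $X-\alpha$, $\alpha\in\C$, is injective on this space. So $X$ is surjective on $H^1(\fn)\otimes V$ and on its $\fg$-invariants.

All the $\fg$-modules involved are locally finite. Whitehead's lemmas and this surjectivity give, for both kinds of block,
\[
H^i(\fl,H^1(\fn)\otimes V)=0\quad(i=1,2),\qquad H^2(\fl,V)=0,\qquad H^3(\fl)=H^3(\fg).
\]
This proves (ii). It also proves (iii), since $\fl$ is a retract of $\fp$.

On $V=(\fd/\fp)^*$ the element $X$ acts by $1$ and $\fn$ by $0$. Thus $H^1(\fl,V)=0$. By \eqref{lazard}, $\operatorname{Hom}_\fl(\fn/\fn^2,V)$ is spanned by the functional dual to $y_1$. This proves (iv).
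\end{proof}

\begin{proposition}\label{cohom}
For every $\cS$ we have $H^1(\fu)=H^2(\fu)=0$, and restriction $H^3(\fu)\to H^3(\fg)$ is injective.
\end{proposition}
\begin{proof}
Lemma~\ref{onto} gives $H^1(\fu)=0$. By the K\"unneth formula we may assume that $\cS$ is a block. For the current block $\fu=\fp$, and Lemma~\ref{stab} applies.

For a Virasoro block, put $V=(\fd/\fp)^*$. The kernel of the restriction $C^\bullet(\fd)\to C^\bullet(\fp)$ is $C^{\bullet-1}(\fp,V)$. This gives exact sequences
\begin{gather*}
H^1(\fd)\to H^1(\fp)\to H^1(\fp,V)\to H^2(\fd)\to H^2(\fp)=0,\\
0=H^2(\fp,V)\to H^3(\fd)\to H^3(\fp).
\end{gather*}
Here $\dim H^1(\fd)=1$, while $H^1(\fp)$ contains the two characters dual to $X$ and $z$. By Lemma~\ref{stab}(iv), the map $H^1(\fp)\to H^1(\fp,V)$ is surjective. So $H^2(\fd)=0$, and $H^3(\fd)$ injects into $H^3(\fg)$.

Since $\fd=\C z\ltimes\fu$, every class in $H^q(\fu)$ killed by $z$ is the restriction of a class in $H^q(\fd)$. The action of $z$ on cochains of $\fu$ is locally nilpotent, so each nonzero $z$-stable subspace of $H^q(\fu)$ contains a nonzero class killed by $z$. Apply this to $H^2(\fu)$, and to the kernel of $H^3(\fu)\to H^3(\fg)$, which is $z$-stable because $[z,\fg]=0$. Both must vanish.
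\end{proof}

\begin{corollary}\label{central}
\begin{enumerate}
\item[(i)] Let $\tilde\fu\to\fu$ be a surjection of $\delta$-algebras with central kernel. Then $\tilde\fu^2$ is a $\delta$-stable complement to the kernel.
\item[(ii)] For every $n$ there is $m$ such that the image of $\cV_m\to\cV_n$ lies in $\cU_n$.
\end{enumerate}
\end{corollary}
\begin{proof}
The kernel in (i) is a product of copies of $\C$, so the extension splits by Proposition~\ref{cohom}. The complement equals $\tilde\fu^2$ because $\fu^2=\fu$.

For (ii), the map $\cA(\cU_n)\to\cA(\cV_n)$ is surjective. Its kernel is central, since the bracket of $\cA(\cU_n)$ factors through the bilinear map induced by $\cV_n\times\cV_n\to\cU_n[\lambda]$. By (i), the projection $\fu\to\cA(\cV_n)$ lifts to $\cA(\cU_n)$. Now use \eqref{factor}.
\end{proof}

\begin{proposition}\label{torsion}
Let $T$ be a finite-dimensional $\C[\partial]$-module. Every class in $\varinjlim H^2(\cV_n,T)$ is represented by the pullback of the cocycle $\lambda\sum_j(a|b)_j\tau_j$ of $\cS$, for unique $\tau_1,\dots,\tau_k\in T^\partial$. Moreover, each $\hU_n$ is perfect.
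\end{proposition}
\begin{proof}
Pass to the direct limit in \eqref{bkv}, and note that $\delta$ vanishes on $\fg\subset\fu$. Proposition~\ref{cohom} then gives an injection
\[
\varinjlim H^2(\cV_n,T)\longrightarrow H^3(\fg)\otimes T^\partial .
\]
The forms $\omega_j(a,b,c)=([a,b]|c)_j$ give a basis of $H^3(\fg)$. The cocycle $\lambda(a|b)_j\tau$ lifts to the basic cochain $\frac12(\lambda_1-\lambda_2)(a|b)_j\tau$. On $a,b,c\in\fg$, the differential of this cochain is
\[
-\tfrac12(\lambda_1+\lambda_2+\lambda_3)\,\omega_j(a,b,c)\,\tau .
\]
So the injection sends its class to $-\frac12\omega_j\otimes\tau$. This proves the first assertion.

Since $\cU_n$ is perfect, $\hU_n/\hU_n^2$ is spanned by the images of the $c_j$. A nonzero functional on this quotient would exhibit a nontrivial combination of the affine cocycles as a coboundary on $\cU_n$. By Corollary~\ref{central}(ii), it would be a coboundary on some $\cV_m$. This contradicts the uniqueness just proved.
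\end{proof}

\section{Lifting through solvable kernels}

This section reduces abelian extensions of $\fu$ to the two cases treated above: central extensions, and extensions of $\fp^{(i)}$ by a finite-dimensional module. A $\fd$-module $Q$ is called \emph{finite} if it is finitely generated over $\C[\delta]$ and each vector is killed by an open subspace of $\fu$. For $O\subseteq\fu$, let $Q^O$ be the space of vectors killed by $O$. The first lemma is a variant of \cite[Lemma~3.1]{CK}.

\begin{lemma}\label{fixed}
If $Q$ is finite and $Q^\fu=0$, then $Q$ is free over $\C[\delta]$, and $Q^O$ is finite-dimensional for every open subspace $O\subseteq\fu$.
\end{lemma}
\begin{proof}
The action defines an injection $\rho:Q\to\fu^*\otimes Q$ with $\rho\delta=(s+s')\rho$, where $s=\delta\otimes1$ and $s'=1\otimes\delta$. Its image lies in $F\otimes Q$ for some finitely generated submodule $F\subseteq\fu^*$, which is free by Lemma~\ref{onto}. A basis of $F$ allows us to speak of the degree in $s$.

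The module $F\otimes Q$ is free over $\C[s+s']$, with a basis consisting of elements $b$ of degree $0$. The degree of $\sum_b p_b(s+s')b$ is $\max_b\deg p_b$. Hence $Q$ is torsion-free, and so free. The finitely generated submodule $\rho(Q)$ involves only finitely many $b$. Its elements of bounded degree therefore form a finite-dimensional space. Finally, $\rho(Q^O)\subseteq(O^\perp\cap F)\otimes Q$ has bounded degree, because $O^\perp$ is finite-dimensional.
\end{proof}

\begin{lemma}\label{filtration}
Every finite $\fd$-module has a finite filtration in which each factor is of one of the following types:
\begin{enumerate}
\item[(a)] a module on which $\fu$ acts by zero;
\item[(b)] an induced module $\Ind_{\fp^{(i)}}^{\fd^{(i)}}V=\C[\delta]\otimes V$, where $V$ is an irreducible finite-dimensional continuous $\fp^{(i)}$-module and $\fu^{(j)}$ acts by zero for $j\ne i$.
\end{enumerate}
\end{lemma}
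\begin{proof}
Since $\C[\delta]$ is Noetherian, it suffices to find a nonzero submodule of type (a) or (b) in a given $Q\ne0$. We may assume $Q^\fu=0$. Replace $Q$ by $Q^{\fu^{(j)}}$ whenever this is nonzero, for each $j$ in turn. Then every $\fu^{(j)}$ either acts by zero or has no nonzero invariants. Choose a block $i$ without invariants, taking the current block if it is one.

For large $n$, the space $Q'$ of vectors killed by $(\ff^{(i)})^n$ is nonzero. It is finite-dimensional by Lemma~\ref{fixed} applied to the $i$th block. It is stable under $\fp^{(i)}$ and under $\fu^{(j)}$ for $j\ne i$. If $j$ is a Virasoro block, then $\fu^{(j)}$ has no proper open ideal: such an ideal contains all weight spaces of large weight, hence all of them by Lemma~\ref{onto}. So $\fu^{(j)}$ kills $Q'$. By the choice of $i$, all blocks other than $i$ act by zero on $Q$.

Choose an irreducible $\fp^{(i)}$-submodule $V\subseteq Q'$. We claim that the natural map $\C[\delta]\otimes V\to Q$ is injective. If $\dim V=1$, this holds because $Q$ is free. Otherwise $V$ is a nontrivial irreducible $\fg_i$-module. Let $w=\sum_{j\le m}\delta^j\otimes v_j$ lie in the kernel, with $v_m\ne0$. For $a\in\fg_i$, choose $u\in\fu^{(i)}$ with $\pi(u)=at^m$. Then $\delta^ju$ for $j<m$, and also $\delta^mu-m!\,a$, lie in $\fn^{(i)}\cap\fu^{(i)}$, which kills $V$ by Lemma~\ref{stab}(i). Hence $uw=(-1)^mm!\otimes av_m$. The kernel meets $1\otimes V$ trivially, so $\fg_iv_m=0$, a contradiction.
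\end{proof}

\begin{proposition}\label{freelift}
Let $\cL\to\cL'$ be a surjection of finite free LCAs with solvable kernel. Then every homomorphism $\fu\to\cA(\cL')$ lifts to $\cA(\cL)$.
\end{proposition}
\begin{proof}
The saturations of the terms of the derived series of the kernel are ideals of $\cL$. By \eqref{sat}, their successive quotients are abelian. So we may assume that the kernel $\cM$ is abelian. Pulling back, we must split an extension of $\delta$-algebras
\[
0\longrightarrow\fm\longrightarrow\tilde\fu\longrightarrow\fu\longrightarrow0,\qquad\fm=\cA(\cM).
\]
The dual $\fm^*$ is a finite $\fd$-module. By Lemma~\ref{filtration}, $\fm$ has a finite chain of closed submodules whose factors are dual to modules of type (a) or (b). We may split one factor at a time, so assume that $\fm$ itself is such a dual. Type (a) is Corollary~\ref{central}(i).

In type (b), the preimage of $\bigoplus_{j\ne i}\fu^{(j)}$ is a central extension. By Corollary~\ref{central}(i), its closed derived algebra is a $\delta$-stable ideal of $\tilde\fu$ that maps isomorphically onto $\bigoplus_{j\ne i}\fu^{(j)}$. Factoring out this ideal, we may assume that $\cS$ is a block. What remains is an instance of Shapiro's lemma, which we verify directly.

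Let $\fm_0\subset\fm$ be the annihilator of $1\otimes V$. It is a $\fp$-submodule with quotient $V^*$, and
\begin{equation}\label{coind}
\fm\longrightarrow\prod_{j\ge0}\fm/\fm_0,\qquad m\longmapsto(\delta^jm+\fm_0)_j,
\end{equation}
is an isomorphism. Let $\tilde\fp$ be the preimage of $\fp$ in $\tilde\fd=\C\delta\ltimes\tilde\fu$. By Lemma~\ref{stab}(ii), the extension $\tilde\fp/\fm_0$ of $\fp$ by $V^*$ splits. So there is a closed subalgebra $\fq$ with $\fq+\fm=\tilde\fp$ and $\fq\cap\fm=\fm_0$. Put
\[
\fs=\{v\in\tilde\fd\mid(\ad\delta)^jv\in\C\delta+\fq\ \text{ for all }j\ge0\}.
\]
Since $\tilde\fd/(\C\delta+\fq)=\fm/\fm_0$, the space $\fs$ is the kernel of a continuous extension of \eqref{coind} to $\tilde\fd$. Hence $\fs$ is a closed complement to $\fm$.

The space $\fs$ contains $\delta$ and is stable under $\ad\delta$. From $\fs=\C\delta\oplus(\fs\cap\fq)$ we get $[\fs,\fs]\subseteq\C\delta+\fq$. As $[\fs,\fs]$ is stable under $\ad\delta$, it lies in $\fs$. Thus $\fs\cap\tilde\fu$ is a closed $\delta$-stable subalgebra complementary to $\fm$.
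\end{proof}

\section{Levi subalgebras of finite Lie conformal algebras}

We first prove that the universal tower is minimal and has the lifting property for arbitrary finite LCAs. The main theorem follows from these two facts.

\begin{proposition}\label{minimal}
Each $\hU_n$ is a minimal cover of $\cS$.
\end{proposition}
\begin{proof}
Suppose first that $\cS$ is a block. Let $\fb\subseteq\fu$ be a closed $\delta$-stable subalgebra with $\fb+\fk=\fu$. We claim that $\fb=\fu$. Put $\fq=(\C\delta+\fb)\cap\fp$. By \eqref{common},
\[
\fq+\fk=\fp,\qquad(\fq\cap\fn)+\fk=\fn .
\]
Let $Z$ be the image of $\fq\cap\fn$ in $\fn/\fn^2$; it is closed. In the current block $Z=\fn/\fn^2$, because $\fk\subseteq\ff^2$.

In a Virasoro block we use \eqref{lazard}. The inclusion $\fk\subseteq\ff^2$ shows that $Z$ maps onto $W'$ modulo $x$. The algebra $\fq$ contains an element of $X+\fk$, so $Z$ is stable under $h+x$. Modulo any power of $x$, the operator $x$ is the nilpotent part of $h+x$, and hence a polynomial in it. So the closed subspace $Z$ is stable under $x$, and $Z=\fn/\fn^2$ by Nakayama's lemma.

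In both cases $\fq\supseteq\fn\supseteq\fk$, because $\fn$ is pronilpotent. The claim follows.

Now let $\cB\subseteq\cU_n$ be a subalgebra mapping onto $\cS$, and let $\cB'$ be its saturation in $\cV_n$. The claim, applied to the preimage of $\cA(\cB')$ in $\fu$, gives $\cB'=\cV_n$. By \eqref{sat}, $\cB\supseteq\cB^2=\cV_n^2=\cU_n$.

Next let $\cS$ be arbitrary, and let $\cB\subseteq\cU_n=\bigoplus_i\cU_n^{(i)}$ map onto $\cS$. The preimage of $\cS_i$ in $\cB$ has nilpotent projections to the other blocks. Some term of its derived series therefore lies in $\cU_n^{(i)}$. This term still maps onto the perfect algebra $\cS_i$, so it equals $\cU_n^{(i)}$. Hence $\cB=\cU_n$.

Finally, a subalgebra $\cB\subseteq\hU_n$ mapping onto $\cS$ maps onto $\cU_n$. Then $\cB^2=\hU_n^2=\hU_n$ by Proposition~\ref{torsion}.
\end{proof}

\begin{proposition}\label{lift}
Let $\cL\to\cL'$ be a surjection of finite LCAs with solvable kernel, and let $f:\hU_n\to\cL'$ be a homomorphism. For large $m$, the composite $\hU_m\to\hU_n\to\cL'$ lifts to $\cL$.
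\end{proposition}
\begin{proof}
Put $\cE=\hU_n\times_{\cL'}\cL$. It suffices to lift the transition map along $\cE\to\hU_n$. The quotient $\bar\cE=\cE/\Tor(\cE)$ is free, and it maps onto $\cU_n=\hU_n/\Tor(\hU_n)$ with solvable kernel.

By Corollary~\ref{central}(ii), there is a transition map $\cV_l\to\cU_n$ for some $l$. By Proposition~\ref{freelift} and \eqref{factor}, it lifts to $\cV_l\to\bar\cE$ after increasing $l$. Pull back $\cE\to\bar\cE$ along this lift. We obtain a central extension of $\cV_l$ by the finite-dimensional module $\Tor(\cE)$.

By Proposition~\ref{torsion}, the pullback of this extension to some $\cV_m$ is given by a cocycle $\lambda\sum_j(a|b)_j\tau_j$. Sending $c_j$ to $\tau_j$, we obtain a homomorphism $\cV_m\times_\cS\widehat\cS\to\cE$ that lifts $\cV_m\to\bar\cE$. Restrict it to $\hU_m$. The composite $\hU_m\to\cE\to\hU_n$ agrees with the transition map modulo the center of $\hU_n$. The two maps therefore agree on all brackets, and they are equal because $\hU_m$ is perfect.
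\end{proof}

Let $\hU=\varprojlim\hU_n$, with the inverse limit topology; its bracket takes values in $\hU[[\lambda]]$. Let $\Gamma$ be the group of its topological automorphisms over $\cS$.

\begin{theorem}\label{main}
Let $\cS$ be a finite semisimple LCA.
\begin{enumerate}
\item[(i)] Every finite LCA $\cL$ with $\cL/\Rad(\cL)=\cS$ has a Levi subalgebra. Its Levi subalgebras are exactly the images of the homomorphisms $\hU_n\to\cL$ over $\cS$, $n\geq1$.
\item[(ii)] The minimal covers of $\cS$ are exactly the quotients of the algebras $\hU_n$ by ideals contained in the radical.
\item[(iii)] The map $I\mapsto\hU/I$ induces a bijection between the $\Gamma$-orbits of open ideals contained in $\ker(\hU\to\cS)$ and the minimal covers of $\cS$ up to isomorphism over $\cS$.
\end{enumerate}
\end{theorem}
\begin{proof}
Proposition~\ref{lift}, applied to $\cL\to\cS$, gives a homomorphism $\hU_n\to\cL$ over $\cS$. The image of any such homomorphism is a minimal cover by Proposition~\ref{minimal}. Conversely, if $\cP$ is a minimal cover, Proposition~\ref{lift} gives a homomorphism $\hU_n\to\cP$ over $\cS$, and minimality makes it surjective. This proves (i) and (ii).

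For (iii), it remains to show that two continuous surjections $f_1,f_2:\hU\to\cP$ over $\cS$ differ by an element of $\Gamma$. The map $f_1$ factors through some $g_1:\hU_{n_1}\to\cP$. Lift $f_2$ along $g_1$ to $g_2:\hU_{n_2}\to\hU_{n_1}$. Inductively, for $j\ge2$, lift the projection $\hU\to\hU_{n_{j-1}}$ along $g_j$ to
\[
g_{j+1}:\hU_{n_{j+1}}\longrightarrow\hU_{n_j},\qquad n_{j+1}>n_j .
\]
Each $g_j$ is over $\cS$. It is thus surjective by Proposition~\ref{minimal} and has solvable kernel, so Proposition~\ref{lift} applies at every step. For $j\ge2$, the composite $g_jg_{j+1}$ is a transition map. Hence $g_3,g_5,\dots$ define an element $\gamma\in\Gamma$, whose inverse is defined by $g_2,g_4,\dots$. By construction $f_2\gamma=f_1$.
\end{proof}

The theorem yields a description of all finite LCAs in terms of solvable ones.

\begin{corollary}\label{structure}
Let $\cL$ be a finite LCA with radical $\cR$ and semisimple quotient $\cS$, and let $\cP$ be a Levi subalgebra.
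\begin{enumerate}
\item[(i)] The algebra $\cP$ is perfect, and $\cP\cap\cR=\Rad(\cP)$ is nilpotent.
\item[(ii)] The algebra $\cP$ is a sum of pairwise commuting ideals $\cP_0,\dots,\cP_r$, where $\cP_i$ is a minimal cover of the block $\cS_i$.
\item[(iii)] For some $n$, there are an action of $\hU_n$ on $\cR$ by conformal derivations and an equivariant homomorphism $\psi:\Rad(\hU_n)\to\cR$, with $a$ acting as $\ad\psi(a)$, such that
\[
\cL\cong(\hU_n\ltimes\cR)\big/\{a-\psi(a)\mid a\in\Rad(\hU_n)\}.
\]
Conversely, for any finite solvable $\cR$, any such data define a finite LCA with radical $\cR$ and semisimple quotient $\cS$.
\end{enumerate}
\end{corollary}
\begin{proof}
Write $\cP=\varphi(\hU_n)$ as in Theorem~\ref{main}. The algebra $\hU_n$ is perfect, has nilpotent radical, and is the direct sum of the algebras attached to the blocks. This gives (i) and (ii). For (iii), let $\hU_n$ act through $\varphi$, and let $\psi$ be the restriction of $\varphi$. The displayed submodule is the kernel of the surjection $a+v\mapsto\varphi(a)+v$. Conversely, the two conditions on $\psi$ make this submodule an ideal, and it meets $\cR$ trivially.
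\end{proof}

\section{Ranks and radicals of Levi subalgebras}

For current algebras the members of the tower have ranks given by Witt's formula. Below, $\mu$ is the M\"obius function.

\begin{proposition}\label{witt}
Let $\cS=\Cur(\fg)$ and $d=\dim\fg$. Then $\cU_n=\cV_n$, and
\[
\rank(\cU_n)=\frac1n\sum_{j\mid n}\mu(n/j)\,d^{\,j}.
\]
\end{proposition}
\begin{proof}
By Lemma~\ref{onto}, $\delta$ maps $\fu_{j-1}^*$ injectively into $\fu_j^*$. Bases of complements to the images, for all $j\ge0$, form a $\C[\delta]$-basis of $\fu^*$. Those with $j\le n$ form a basis of $(\fu/I_n)^*$. So this module is a direct summand of $\fu^*$. Its rank is $\dim\fu_n$, the dimension of the degree $n$ component of the free Lie algebra on $d$ generators. The maps $\cV_m\to\cV_n$ are therefore surjective, and Corollary~\ref{central}(ii) gives $\cV_n=\cU_n$.
\end{proof}

For $\fg=\mathfrak{sl}_2$ the ranks are $3,3,8,18,48,116,\dots$. The next example shows that uniqueness, which holds for the tower, fails for Levi subalgebras themselves.

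\begin{example}\label{nonconj}
Let $\cS=\Cur(\fg)\neq0$ and $n\ge3$. Put $\fq=\fu/\ff^{n+1}$, the semidirect product of $\fg$ and a free nilpotent Lie algebra. The homomorphism
\[
\fu\longrightarrow\fq[[t]],\qquad u\longmapsto\sum_{j\ge0}\frac{t^j}{j!}\,\bigl(\delta^ju+\ff^{n+1}\bigr),
\]
has kernel $I_n$. It gives an embedding $\cU_n\to\Cur(\fq)$ over $\cS$. By Theorem~\ref{main}, both $\cU_n$ and $\Cur(\fg)$ are Levi subalgebras of $\Cur(\fq)$. Their ranks differ by Proposition~\ref{witt}, so they are not isomorphic.
\end{example}

By Corollary~\ref{structure}, the radical of a Levi subalgebra is nilpotent. We conclude by showing that its quotients are subject to no other restriction.

\begin{theorem}\label{universal}
Let $\cS\ne0$, and let $\cN$ be a finite nilpotent LCA. Then $\cN$ is a quotient of $\Rad(\cU_n)$ for all large $n$.
\end{theorem}
\begin{proof}
We may assume that $\cS$ is a block. Put $\cK_n=\ker(\cV_n\to\cS)$, so that $\cA(\cK_n)=\fk/I_n$. Grade $\ff$ by the weight plus the number of letters $x,z$. Then $\fk$ is the completion of a graded subalgebra of a free Lie algebra. This subalgebra is free by the Shirshov--Witt theorem \cite{Re}, so $H^2(\fk)=H^3(\fk)=0$. By \eqref{bkv}, $\varinjlim H^2(\cK_n,T)=0$ for every finite trivial module $T$. Climbing the lower central series of $\cN$, we see that any homomorphism $\cK_n\to\cN/\cN^2$ lifts to $\cN$ after increasing $n$.

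We claim that $(\fk/\fk^2)^*$ has infinite rank over $\C[\delta]$. Let $\bar\fk$ be the quotient of $\fk$ obtained by setting $x=z=0$. On it, $\delta=E$ is homogeneous of weight $-1$. It is the kernel of the map from the completed free Lie algebra on the generators of positive weight onto the positive part of $\cA(\cS)$.

Put $d=\rank(\cS)$. The generators of positive weight are counted by $w(q)=dq$ for the current block, and by $w(q)=dq+q^2$ for a Virasoro block. Let $b(q)=\sum_jb_jq^j$ count the free generators of $\bar\fk$ by weight. Each positive weight space of $\cA(\cS)$ has dimension $d$, so the Poincar\'e--Birkhoff--Witt theorem gives
\[
1-b(q)=(1-w(q))\prod_{j\ge1}(1-q^j)^{-d}.
\]
Since $w(1)\ge2$, the product $(1-q)b(q)$ is unbounded as $q\to1^-$. Hence the $b_j$ are unbounded. They are the dimensions of the components of the graded module $(\bar\fk/\bar\fk^2)^*$, which is torsion-free by Lemma~\ref{onto}. This module therefore has infinite rank, and it embeds in $(\fk/\fk^2)^*$. The claim follows.

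Let $\cN/\cN^2$ be generated by $l$ elements. By the claim and Lemma~\ref{equiv}, some $\cK_n$ maps with torsion cokernel to the abelian LCA $\C[\partial]^l$. The subalgebra $\Rad(\cU_n)=\cK_n\cap\cU_n$ has full rank in $\cK_n$, so its image is free of rank $l$. Thus $\Rad(\cU_n)$ maps onto $\cN/\cN^2$.

By Corollary~\ref{central}(ii), $\cK_m$ maps into $\Rad(\cU_n)$ for large $m$. By the first paragraph, the composite $\cK_m\to\cN/\cN^2$ lifts to $\cN$ after increasing $m$. Lemma~\ref{tower} shows that $\Rad(\cU_m)$ maps onto $\Rad(\cU_n)$. So the restriction of the lift to $\Rad(\cU_m)$ is surjective modulo $\cN^2$. As $\cN$ is nilpotent, it is surjective.
\end{proof}

\end{document}
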